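\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}

\newcommand{\cB}{\mathsf B}
\newcommand{\cM}{\mathsf M}
\newcommand{\cX}{\mathsf X}
\newcommand{\Fib}{\mathsf{Fib}}

\begin{document}

\title{Obstruction and classification of morphisms\\ by comparison of liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the obstruction and classification theorem of Cigoli, Mantovani, Metere and Vitale for fibrewise opfibrations with groupoidal fibres. Both of its assertions come from one fact: in a groupoid with an initial object, every object is initial. We also prove a converse, and illustrate the argument on group extensions.
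\end{abstract}

\section{Introduction}

A morphism between two group extensions with abelian kernel
\begin{equation}\label{diag:ext}
\begin{aligned}
\xymatrix{
0\ar[r]&B\ar[r]^{k}\ar[d]_{\varphi_1}&E\ar[r]^{p}\ar@{-->}[d]&C\ar[d]^{\varphi_0}\ar[r]&1\\
0\ar[r]&B'\ar[r]_{k'}&E'\ar[r]_{p'}&C'\ar[r]&1}
\end{aligned}
\end{equation}
induces a morphism of modules $(\varphi_0,\varphi_1)$. When this pair is prescribed, the dashed arrow exists exactly if a certain class in $\mathcal H^2(C,B')$ vanishes, and the crossed homomorphisms $C\to B'$ then act simply transitively on its possible choices. Answers of the same shape are given by the Schreier--Mac Lane theorem \cite{Homology}, by its intrinsic version due to Bourn \cite{Bourn08}, and by the classification of monoidal functors between categorical groups (see \cite{CGCO}).

Cigoli, Mantovani, Metere and Vitale \cite{CMMV} found a common framework for these results. They start from a fibrewise opfibration $P\colon\cX\to\cM$ with groupoidal fibres, and ask for the arrows $x\to y$ lying over a given $\varphi\colon P(x)\to P(y)$. Their main theorem \cite[Theorem 3.5]{CMMV} has two parts. Such arrows exist precisely when two objects $\varphi_*x$ and $\varphi^*y$ of one fibre of $P$ are isomorphic there; and in that case they form a torsor under the automorphism group of $\varphi^*y$ in the fibre.

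The proof in \cite{CMMV}, which is the only earlier one known to us, sets up three bijections among five hom-sets. An intermediate theorem composes two of them, so as to identify the solutions with the arrows $\varphi_*x\to\varphi^*y$ of the fibre. Invertibility enters last: it makes this hom-set a torsor, whose structure is then carried back to the solutions.

Here we use invertibility earlier. The solutions are among the liftings at $x$ of the vertical part of $\varphi$, and these liftings form a groupoid with an initial object. Hence
\begin{center}
\emph{any two liftings differ by exactly one arrow of the fibre.}
\end{center}
Comparing a fixed lifting with a solution gives the obstruction, and comparing two solutions gives the classification. The intermediate theorem, the auxiliary torsor and the transfer of its action are no longer needed, and the action is defined without reference to $\varphi_*x$. The original proof is already elementary, and both proofs rely on the universal properties that define $\varphi^*y$ and $\varphi_*x$. The gain is therefore a modest one, consisting in fewer constructions and a single argument for the two assertions.

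The ingredients are classical. The comparison of liftings is a form of the fact that every arrow of a category cofibred in groupoids is opcartesian (see \cite[Expos\'e VI]{SGA1} and, in dual form, \cite[Proposition 3.22]{Vistoli}). The reduction to vertical arrows that opens our proof appears in \cite[Section 3.2]{CMMV} and, before that, in \cite[Section 2.2]{Yoneda}. The use of fibrations of groupoids to count liftings goes back at least to Brown \cite{Brown}. None of these results is assumed below.

After fixing the terminology in Section \ref{sec:prel}, we prove the theorem in Section \ref{sec:theorem}. The remainder of the paper is not needed for that proof. It contains:
\begin{itemize}
\item a converse, according to which the comparison property is equivalent both to the hypothesis and to the conclusion of the theorem, as soon as liftings exist (Proposition \ref{prop:converse});
\item a direct check of this property for the extensions in \eqref{diag:ext} (Section \ref{sec:appl}).
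\end{itemize}

\section{Preliminaries}\label{sec:prel}

Only definitions are required. Let $F\colon\cX\to\cB$ be a functor. An arrow of $\cX$ is \emph{$F$-vertical} if $F$ sends it to an identity. The objects over $b$ and the arrows over $1_b$ form the \emph{fibre} $\cX_b$.

\begin{Definition}
An arrow $w\colon z\to y$ is \emph{$F$-cartesian} if, whenever $f\colon x\to y$ and $\alpha\colon F(x)\to F(z)$ satisfy $F(f)=F(w)\cdot\alpha$, exactly one $g\colon x\to z$ satisfies $F(g)=\alpha$ and $w\cdot g=f$. The functor $F$ is a \emph{fibration} if each arrow $b\to F(y)$ is the image of an $F$-cartesian arrow with codomain $y$. \emph{Opcartesian} arrows and \emph{opfibrations} are defined dually.
\end{Definition}

\begin{Definition}
Let $F\colon\cX\to\cB$ and $G\colon\cM\to\cB$ be fibrations. A \emph{morphism} $P\colon(\cX,F)\to(\cM,G)$ \emph{in} $\Fib(\cB)$ is a functor with $G\cdot P=F$ that takes $F$-cartesian arrows to $G$-cartesian ones.
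\end{Definition}

For such a $P$, we write $\cX_m$ for its fibre over an object $m$ of $\cM$. A \emph{lifting} of $\psi\colon P(x)\to m$ \emph{at} $x$ is any arrow $g$ with domain $x$ and $P(g)=\psi$. Its codomain is not prescribed, and no universal property is required of it.

\section{Liftings and the classification theorem}

We first describe the problem and the objects that occur in its solution. We then prove the theorem and its converse.

\subsection{Fibrewise opfibrations and their obstruction problems}\label{sec:setting}

\begin{Definition}[\cite{Yoneda}]
A \emph{fibrewise opfibration} is a morphism
\[
\xymatrix{\cX\ar[rr]^{P}\ar[dr]_{F}&&\cM\ar[dl]^{G}\\&\cB}
\]
in $\Fib(\cB)$ all of whose restrictions $P_b\colon\cX_b\to\cM_b$ are opfibrations. It has \emph{groupoidal fibres} if $\cX_m$ is a groupoid for each object $m$ of $\cM$.
\end{Definition}

\begin{Problem}[\cite{CMMV}]
For objects $x,y$ of $\cX$ and an arrow $\varphi\colon P(x)\to P(y)$, decide whether the set of \emph{solutions}
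\[
\cX_\varphi(x,y)=\{f\colon x\to y\mid P(f)=\varphi\}
\]
has an element, and describe it if it does.
\end{Problem}

The answer is phrased with the following data, as in \cite{CMMV}. Choose an $F$-cartesian arrow $w\colon\varphi^*y\to y$ over $G(\varphi)$, and put $m=P(\varphi^*y)$. As $P(w)$ is $G$-cartesian, there is a unique $G$-vertical arrow $\varphi_v\colon P(x)\to m$ with
\[
P(w)\cdot\varphi_v=\varphi .
\]
Finally, choose a $P_{F(x)}$-opcartesian lifting $u\colon x\to\varphi_*x$ of $\varphi_v$. Every lifting of $\varphi_v$ at $x$ lies in $\cX_{F(x)}$, and so does the fibre $\cX_m$, because $F=G\cdot P$.

\subsection{The classification theorem}\label{sec:theorem}

\begin{Theorem}[{\cite[Theorem 3.5]{CMMV}}]\label{thm:main}
Let $P$ be a fibrewise opfibration with groupoidal fibres. For all objects $x,y$ of $\cX$ and every $\varphi\colon P(x)\to P(y)$, the following hold.
\begin{itemize}
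\item[\emph{(i)}] The set $\cX_\varphi(x,y)$ is non-empty if and only if $\varphi_*x\cong\varphi^*y$ in $\cX_m$.
\item[\emph{(ii)}] When it is non-empty, the group $H=\cX_m(\varphi^*y,\varphi^*y)$ acts simply transitively on it.
\end{itemize}
\end{Theorem}

\begin{proof}
Here ``lifting'' means lifting of $\varphi_v$ at $x$. A solution lies over $G(\varphi)$, so it is $w\cdot g$ for a unique $F$-vertical $g\colon x\to\varphi^*y$. For any $F$-vertical $g\colon x\to\varphi^*y$, the definition of $\varphi_v$ says that $P(w\cdot g)=\varphi$ if and only if $P(g)=\varphi_v$. We may thus identify the solutions with the liftings that end at $\varphi^*y$, on which $H$ acts by composition.

Make the liftings into a category, an arrow $g\to g'$ being an arrow $h$ of $\cX_m$ with $h\cdot g=g'$. This is a groupoid, because $\cX_m$ is one, and $u$ is initial in it, because $u$ is opcartesian. So every lifting is isomorphic to $u$, and hence is initial:
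\begin{equation}\tag{$\star$}\label{eq:star}
\text{for any liftings $g,g'$, exactly one $h$ in $\cX_m$ satisfies $h\cdot g=g'$.}
\end{equation}
With $g=u$, this shows that the liftings are precisely the composites $h\cdot u$ with $h$ an isomorphism of $\cX_m$, which gives (i). With $g$ and $g'$ both ending at $\varphi^*y$, it is (ii).
\end{proof}

\begin{Remark}\label{rem:any}
Since \eqref{eq:star} holds for every $g$, assertion (i) remains true when $\varphi_*x$ is replaced by the codomain of an arbitrary lifting of $\varphi_v$ at $x$.
\end{Remark}

\begin{Remark}
In terms of solutions, the action reads $h*(w\cdot g)=w\cdot h\cdot g$. It agrees with the action of \cite{CMMV}. Indeed, the latter is obtained from composition in $\cX_m$ through the map $\Phi(t)=w\cdot t\cdot u$, and $h*\Phi(t)=\Phi(h\cdot t)$.
\end{Remark}

\subsection{A converse}

Property \eqref{eq:star} makes sense for the liftings at $x$ of any $G$-vertical arrow $P(x)\to m$. We now show that it expresses the whole content of Theorem \ref{thm:main}. The equivalence of (a) and (b) below is a variant of \cite[Proposition 3.22]{Vistoli}. An action of a monoid is called simply transitive if, for all $f$ and $f'$, exactly one element takes $f$ to $f'$.

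\begin{Proposition}\label{prop:converse}
Let $P\colon(\cX,F)\to(\cM,G)$ be a morphism in $\Fib(\cB)$ such that, for every $x$, each $G$-vertical arrow $\psi\colon P(x)\to m$ has a lifting at $x$. The following are equivalent.
\begin{itemize}
\item[\emph{(a)}] $P$ is a fibrewise opfibration with groupoidal fibres.
\item[\emph{(b)}] For all such $x$ and $\psi$, the liftings of $\psi$ at $x$ satisfy \eqref{eq:star}.
\item[\emph{(c)}] Assertions \emph{(i)} and \emph{(ii)} hold for every triple $(x,y,\varphi)$, every choice of $w$ and every lifting $u\colon x\to\varphi_*x$ of $\varphi_v$, with the monoid $H$ acting by $h*(w\cdot g)=w\cdot h\cdot g$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a)$\Rightarrow$(c). This is Theorem \ref{thm:main}, together with Remark \ref{rem:any}.

(c)$\Rightarrow$(b). Let $g\colon x\to z$ and $g'\colon x\to z'$ be liftings of $\psi$. Apply (c) to $(x,z',\psi)$, with $w=1_{z'}$ and $u=g$. Since $g'$ is a solution, (i) provides an isomorphism $t\colon z\to z'$ in $\cX_m$. Each arrow $z\to z'$ of $\cX_m$ is then $s\cdot t$ for a unique $s\in H$, and by (ii) exactly one $s$ satisfies $s\cdot t\cdot g=g'$.

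(b)$\Rightarrow$(a). If $t\colon z\to z'$ is $P$-vertical, then \eqref{eq:star}, applied to $t$ and $1_z$, gives $t$ a $P$-vertical left inverse. A category in which all arrows have left inverses is a groupoid, so $P$ has groupoidal fibres.

As liftings exist, it remains to see that any $g\colon x\to z$ in $\cX_b$ is $P_b$-opcartesian. Let $f\colon x\to z'$ in $\cX_b$ and $\chi$ in $\cM_b$ satisfy $P(f)=\chi\cdot P(g)$, and choose a lifting $l$ of $\chi$ at $z$. By \eqref{eq:star}, the liftings of $\chi$ at $z$ are the composites $h\cdot l$, each for a unique $P$-vertical $h$. By \eqref{eq:star} again, applied to $l\cdot g$ and $f$, exactly one such $h$ satisfies $h\cdot l\cdot g=f$.
\end{proof}

\section{Application: group extensions with abelian kernel}\label{sec:appl}

Theorem \ref{thm:main} has the same hypotheses and the same action as the theorem of \cite{CMMV}, so it can be used unchanged in all the applications given there. We return to the first of them, in order to see \eqref{eq:star} in a concrete case.

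Let $\cX$ be the category of group extensions with abelian kernel, $\cM$ that of pairs $(C,B)$ with $B$ a $C$-module, and $\cB$ that of groups. Let $P$ send an extension to its induced module, and let $G(C,B)=C$. Cartesian arrows are given by pulling back extensions and by restricting actions. Since $P$ takes the former to the latter, it is a morphism in $\Fib(\cB)$.

\smallskip
\noindent\emph{Existence of liftings.} We use the usual push forward (see \cite{Homology,pf}). Given an extension $E$ as in \eqref{diag:ext} and a morphism of $C$-modules $\psi\colon B\to B'$, let $E$ act on $B'$ through $p$, and put
\[
S=B'\rtimes E,\qquad N=\{(-\psi(b),k(b))\mid b\in B\}.
\]
The subgroup $N$ is centralized by $B'$, and it is normalized by $E$ because $\psi$ is equivariant. The kernel of the projection $S\to C$ is the direct product of $B'$ and $N$. Hence $S/N$ is an extension of $C$ by the module $B'$, and the canonical map $E\to S/N$ is a lifting of $\psi$.

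\smallskip
\noindent\emph{Comparison of liftings.} Let $g\colon E\to E_1$ be any lifting of $\psi$, and let $k_1\colon B'\to E_1$ be the kernel inclusion. Conjugation by $g(e)$ acts on $B'$ as $p(e)$ does, so
\[
q_g\colon S\to E_1,\qquad (b',e)\mapsto k_1(b')\,g(e)
\]
is a homomorphism. It is surjective, since its image contains $k_1(B')$ and maps onto $C$. Moreover, $q_g(b',e)=1$ exactly when $e=k(b)$ for some $b$ with $b'+\psi(b)=0$. So its kernel is $N$, whatever $g$ is. For two liftings $g,g'$ there is therefore exactly one homomorphism $h$ with $h\cdot q_g=q_{g'}$. This equation says that $h$ is the identity on $B'$ and that $h\cdot g=g'$, and it forces $h$ to induce the identity on $C$. Thus \eqref{eq:star} holds, and by Proposition \ref{prop:converse} the functor $P$ is a fibrewise opfibration with groupoidal fibres.

\smallskip
\noindent\emph{The acting group.} Let $h$ be a $P$-vertical automorphism of an extension $E_1$ with kernel inclusion $k_1\colon B'\to E_1$ and projection $p_1\colon E_1\to C$. The element $h(e)e^{-1}$ lies in $k_1(B')$ and depends only on $p_1(e)$. So $h(e)=k_1(d(p_1(e)))\,e$ for a unique map $d\colon C\to B'$. Such a formula defines a $P$-vertical automorphism precisely when $d(cc')=d(c)+c\,d(c')$, and composition of automorphisms corresponds to addition of these maps. Hence $H$ is the group $\mathcal Z^1(C,B')$ of crossed homomorphisms.

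\smallskip
Theorem \ref{thm:main} now gives the following known statement.

\begin{Theorem}[{\cite[Theorem 4.2]{CMMV}}]
Let $E$ and $E'$ be group extensions with abelian kernel, and let $(\varphi_0,\varphi_1)$ be a morphism between their modules. The dashed arrow in \eqref{diag:ext} exists if and only if the push forward $\varphi_{1*}E$ and the pullback $\varphi_0^*E'$ are equivalent extensions of $C$ by $B'$. In that case $\mathcal Z^1(C,B')$ acts simply transitively on the set of such arrows, where $C$ acts on $B'$ through $\varphi_0$.
\end{Theorem}

\end{document}
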